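\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\oN}{\overline{N}}
\newcommand{\hill}{\mathcal{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\s}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Sharp growth of the rank one principal series]{Sharp growth of the rank one principal series at the edge of Cowling's strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
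\subjclass[2020]{Primary 22E46; Secondary 43A85, 19K35}
\keywords{Sp(n,1), uniformly bounded representations, Sobolev spaces}

\begin{abstract}
For a simple Lie group of real rank one, we determine up to constant factors the norm of the principal series operator $\rho_z(g)$ on the Sobolev space $\hill^{\mathrm{Re}\,z}(G/P)$, uniformly in $g$ and in $z$ in any vertical strip. At the edge of Cowling's strip, where Julg and Nishikawa proved slow exponential growth, the spherical series grows linearly, except at the real point, where it grows like a square root. No other Hilbert norm improves the linear rate, while the best possible exponent at the real point is $1/4$. After a rank one change of norm, the homotopy to the trivial representation becomes uniformly bounded.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be one of $\SO_0(n,1)$, $\SU(n,1)$, $\Sp(n,1)$ ($n\ge2$) and $\mathrm F_{4(-20)}$. Put $Q=n-1$, $2n$, $4n+2$, $22$ respectively, and $h=Q/2$. Let $P$ be a minimal parabolic subgroup, and let $l(g)$ be the distance by which $g$ moves the origin of the symmetric space. The spherical principal series acts on $C^\infty(G/P)$ by
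\[
\rho_z(g)f=\lambda_g^{\,h-z}\,f\circ g^{-1},\qquad z=\alpha+i\beta,
\]
where $\lambda_g^Q$ is the Jacobian of $g^{-1}$. It is unitary on $L^2(G/P)$ for $\alpha=0$, and it fixes the constants for $z=h$. The parameter $s$ of \cite{JN} is $z/h$.

Cowling \cite{Cow} discovered that $\rho_z$ is uniformly bounded, for a suitable Hilbert norm, in the strip $|\alpha|<h$. Astengo, Cowling and Di Blasio \cite{ACD04} showed that the norm of the Sobolev space $\hill^\alpha$ of the sub-Laplacian on $G/P$ is such a norm. For $\mathrm{SL}(2,\R)$, in the open picture and for large $|\beta|$, they later found the order of the uniform bound, namely $(1+|\beta|)^{|\alpha|}/(h-|\alpha|)$ \cite{ACD19}. Boucher and \v Spakula \cite{BS} have proved uniform boundedness results for hyperbolic groups.

On the edge $\alpha=h$, the best estimate known to us is the main theorem of Julg and Nishikawa \cite{JN}, written for $\Sp(n,1)$: for every $\epsilon>0$,
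\[
\|\rho_{h+i\beta}(g)\|_{\hill^h\to\hill^h}\le C_\epsilon\,e^{\epsilon l(g)}(1+|\beta|)^h .
\]
They deduce the bound $C_\epsilon e^{\epsilon l(g)}$ along the segment $0\le z\le h$. At $z=h$ they also have a linear bound, which rests on Nishikawa's theorem \cite{Nis} that $\rho_h$ is uniformly bounded modulo constants. We find the true size of these operators.

\begin{introtheorem}[See Theorem \ref{main} and Corollary \ref{cor}]
Write $l=l(g)$. With constants depending only on $G$,
\begin{align*}
\|\rho_{h+i\beta}(g)\|_{\hill^h\to\hill^h}&\asymp\big(1+|\beta|\min(l,1)\big)^h\big(1+\sqrt l+\min(|\beta|,1)\,l\big)&&(\beta\in\R),\\
\|\rho_\alpha(g)\|_{\hill^\alpha\to\hill^\alpha}&\asymp1+\min\big(l,(h-\alpha)^{-1}\big)^{1/2}&&(0\le\alpha\le h).
\end{align*}
\end{introtheorem}

Both are instances of a single two-sided estimate, which holds for every principal series, spherical or not, and for $z$ inside, on, or outside the strip. One may then ask how much of this growth is caused by the choice of the Sobolev norm.

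\begin{introtheorem}[See Theorem \ref{other}]
For $\beta\ne0$, the spherical representation $\rho_{h+i\beta}$ grows at least linearly for every continuous Hilbert norm on $C^\infty(G/P)$. The representation $\rho_h$ grows at least like $l^{1/4}$ for every such norm, and this rate is attained.
\end{introtheorem}

The last result concerns the Baum--Connes conjecture with coefficients. Julg \cite{J97} originally proposed to join Kasparov's element $\gamma$ to $1$ through uniformly bounded representations of $\Sp(n,1)$. The proposal was later relaxed to allow slow exponential growth (see the introduction of \cite{Laf}). In this form it was reduced in \cite{J19} to two statements about a class $\gamma_r$ built from the BGG complex. One is that $\gamma_r=1$ when growth $C_\epsilon e^{\epsilon l}$ is allowed, and this is the application made in \cite{JN}. The other, $\gamma_r=\gamma$, follows from the recent work of Gimperlein and Goffeng \cite{GG}. The conjecture for $\Sp(n,1)$ is therefore known, and we make no claim to it. Our estimates show that one can take $\epsilon=0$, as in the original proposal.

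\begin{introtheorem}[See Theorem \ref{ub} and Corollary \ref{gamma}]
After rescaling the constant functions, the family $\rho_\alpha$ on $\hill^\alpha$, $0\le\alpha<h$, extends continuously to $\alpha=h$ and is bounded uniformly in both $\alpha$ and $g$. For $\Sp(n,1)$, the elements $\gamma$ and $1$ are joined by a uniformly bounded homotopy.
\end{introtheorem}

The rescaling imitates the complementary series norm used for $\SU(n,1)$ in \cite{JK}. Uniform bounds near the trivial representation, for other norms, go back to Dooley \cite{Doo}. Only Corollary \ref{gamma} depends on \cite{J19} and \cite{GG}.

The proofs use a Littlewood--Paley decomposition in place of the multiplier theorem used in \cite{JN}. An element of length $t$ moves about $t$ annuli around its repelling fixed point to annuli around its attracting one. High frequencies are transported without loss. Low frequencies produce a discrete Volterra operator of size $t$, whose norm accounts for the growth.

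\section{Preliminaries}

Write $G=KAN$ and $P=MAN$, with $A=\{a_t\}$ and $\mathrm{Ad}(a_t)=e^{jt}$ on the summand $\mathfrak n_j$ of $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$. Then $Q=\dim\mathfrak n_1+2\dim\mathfrak n_2$, and $l=|t|$ on $Ka_tK$. Define $\kappa(g)\in K$ and $H(g)\in\R$ by $g\in\kappa(g)a_{H(g)}N$, so that $\lambda_g(y)=e^{-H(g^{-1}y)}$ for $y\in K$. We give $S=G/P=K/M$ its $K$-invariant probability measure. Let $w\in K$ represent the nontrivial Weyl group element, and put $o=P$ and $o'=wP$.

Fix an irreducible unitary representation $(\sigma,V_\sigma)$ of $M$. A \emph{section} is a function $f\colon K\to V_\sigma$ with $f(ym)=\sigma(m)^{-1}f(y)$. Extend it to $G$ by $f^z(g)=e^{(z-h)H(g)}f(\kappa(g))$, and put $\rho_z(g)f=f^z(g^{-1}\,\cdot\,)|_K$. Then $\rho_0$ is unitary on $L^2$, and
\[
\rho_z(g)=\lambda_g^{-z}\rho_0(g),\qquad\rho_z(g)^*=\rho_{-\bar z}(g^{-1}).
\]

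Let $X_j$ be an orthonormal basis of $\overline{\mathfrak n}_1$, viewed as left-invariant fields on $\oN$. Let $Y_j=X_j+\theta X_j$, with $\theta$ the Cartan involution, viewed as left-invariant fields on $K$. We write $X^I$, $Y^I$ for products of $|I|$ such fields. Put $\Delta=-\sum Y_j^2$ and $\Lambda=(1+\Delta)^{1/2}$. The space $\hill^\alpha$ is the completion of the smooth sections for $\|f\|_\alpha=\|\Lambda^\alpha f\|_{L^2}$. For trivial $\sigma$, the operator $\Delta$ is a constant multiple of the sub-Laplacian of \cite{JN}. As in that paper, we set
\[
\pi_z(g)=\Lambda^z\rho_z(g)\Lambda^{-z}\ \text{ on }L^2,\qquad\text{so that }\ \|\pi_z(g)\|=\|\rho_z(g)\|_{\hill^\alpha\to\hill^\alpha}.
\]

We use the following standard subelliptic facts \cite{Fol,ACD04,DH}. The operator $\Lambda$ has compact resolvent and smooth eigenfunctions. For integers $j\ge0$, the norm $\|f\|_j$ is equivalent to $\sum_{|I|\le j}\|Y^If\|_0$. On $\oN$ we have $\|F\|_\infty\le C\sum_{|I|\le j}\|X^IF\|_{L^2}$ if $j>h$.

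Fix $R\ge h+2$ and an integer $k\ge R+2$. Until Section \ref{secother}, $|\alpha|\le R$, and the constants in $\lesssim$ and $\asymp$ depend only on $G$, $\sigma$ and $R$. Put $B=1+|\beta|$. For $\mu\ge1$ let
\[
|f|_\mu^2=\sum_{|I|\le k}\mu^{-2|I|}\|Y^If\|_0^2\asymp\|f\|_0^2+\mu^{-2k}\|f\|_k^2 .
\]
The chart $x\mapsto xo$ identifies $\oN$ with $S\setminus\{o'\}$, and $\kappa$ carries $X_j$ to $e^{-H}Y_j$ modulo $\mathfrak m$. A derivative falling on $e^{(z-h)H}$ costs a factor $O(B)$. Hence, for $f$ supported in a fixed compact subset of the chart,
\begin{equation}\label{chart}
|f|_\mu^2\asymp\sum_{|I|\le k}\mu^{-2|I|}\|X^If^z\|^2_{L^2(\oN)}\qquad(\mu\ge B).
\end{equation}
The automorphism $\delta_u(x)=a_{-u}xa_u$ of $\oN$ multiplies $X_j$ by $e^u$ and Haar measure by $e^{2hu}$, and
\begin{equation}\label{dil}
(\rho_z(a_u)f)^z=e^{(h-z)u}\,f^z\circ\delta_u\quad\text{on }\oN .
\end{equation}

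For $j\ge0$, let $f_j$ be the component of $f$ in the spectral subspace $e^j\le\Lambda<e^{j+1}$. The Sobolev inequality on $\oN$, dilated by $\delta_j$ and moved around by $K$, gives Bernstein's inequality
\begin{equation}\label{bern}
\|Y^If_j\|_\infty\lesssim e^{j(|I|+h)}\|f_j\|_0\qquad(|I|\le k).
\end{equation}

\begin{lemma}\label{synth}
If $1/4\le\alpha\le k-1$ and $\mu\ge1$, then for every finite family of smooth sections $u_i$ $(i\ge0)$,
\[
\Big\|\sum_iu_i\Big\|_\alpha^2\lesssim\sum_i(\mu e^i)^{2\alpha}|u_i|^2_{\mu e^i}.
\]
For a single section, $\|u\|_\alpha\lesssim\mu^\alpha|u|_\mu$ whenever $0\le\alpha\le k$.
\end{lemma}

\begin{proof}
Put $\mu_i=\mu e^i$. We have
\[
e^{j\alpha}\|(u_i)_j\|_0\lesssim e^{j\alpha}\min\big(1,(\mu_ie^{-j})^k\big)|u_i|_{\mu_i}\le e^{-|j-\log\mu_i|/4}\mu_i^\alpha|u_i|_{\mu_i},
\]
and Young's inequality gives the first claim. The second follows from the spectral theorem.
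\end{proof}

\begin{lemma}\label{rescale}
Let $f$ be supported in a fixed compact subset of $S\setminus\{o'\}$. For $u\ge0$ and $\mu\ge B$,
\[
|\rho_z(a_u)f|_{\mu e^u}\asymp e^{-\alpha u}|f|_\mu .
\]
The same holds with $o$ in place of $o'$ and $a_{-u}$ in place of $a_u$.
\end{lemma}

\begin{proof}
The supports of the sections $\rho_z(a_u)f$ stay in a fixed compact subset of the chart, so we may apply \eqref{chart} and \eqref{dil}. Conjugating by $w$ gives the second statement.
\end{proof}

Finally we introduce a radial coordinate. By the Bruhat decomposition, each $x\in\oN\setminus\{e\}$ can be written uniquely as
\begin{equation}\label{bruhat}
x=n(x)\,w\,m(x)\,a_{p(x)}\,n'(x)\in NwMAN .
\end{equation}
We have $p(\delta_ux)=p(x)+2u$ and $m(\delta_ux)=m(x)$. Regard $p$ as an $M$-invariant function on $S$, with $p(o)=-\infty$ and $p(o')=+\infty$. Then $p\circ a_u=p-2u$. By dilation in the two charts, for $u\ge0$:
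\begin{equation}\label{balls}
\begin{gathered}
\{p\le-2u\}\text{ and }\{p\ge2u\}\text{ have measure }O(e^{-2hu}),\\
\text{and lie within horizontal distance }O(e^{-u})\text{ of }o\text{ and }o'\text{ respectively.}
\end{gathered}
\end{equation}
Fix a smooth function $\phi$ of $p$ which is $0$ on $\{p\le0\}$ and $1$ on $\{p\ge2\}$. Put $\phi_u=\phi\circ a_u$.

\section{Main result}

For $z=\alpha+i\beta$ put
\[
\eta=|\alpha|-h,\qquad E_\eta(t)=\int_0^te^{\eta u}\,du,\qquad
\nu=\begin{cases}\min(|\beta|,1)&\text{if $\sigma$ is trivial,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{main}
For all $z$ with $|\alpha|\le R$ and all $g\in G$, writing $l=l(g)$,
\[
\|\pi_z(g)\|\asymp\big(1+|\beta|\min(l,1)\big)^{|\alpha|}\Big(1+E_{2\eta}(l)^{1/2}+\nu E_\eta(l)\Big).
\]
The constants depend only on $G$, $\sigma$ and $R$.
\end{theorem}

\begin{corollary}\label{cor}
Theorem A holds. If $\sigma$ is nontrivial and $|\alpha|=h$, then $\|\pi_z(g)\|\asymp B^h\,l(g)$ for $l(g)\ge1$. For every $\sigma$ and $|\alpha|<h$,
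\[
\sup_{g\in G}\|\pi_z(g)\|\asymp(1+|\beta|)^{|\alpha|}\Big(\frac1{\sqrt{h-|\alpha|}}+\frac{\nu}{h-|\alpha|}\Big).
\]
\end{corollary}

\begin{proof}
We have $E_0(l)=l$, and $E_\eta(l)\asymp\min(l,1/|\eta|)$ for $\eta<0$.
\end{proof}

\section{Some reduction}

Since $\pi_z(g)^*=\pi_{-\bar z}(g^{-1})$ and $K$ acts unitarily, we may assume that $\alpha\ge0$ and $g=a_t$ with $t>0$. We write $T=\rho_z(a_t)$, and $\|T\|$ for its norm on $\hill^\alpha$.

\begin{lemma}\label{small}
For each $t_0$, we have $\|T\|\asymp(1+|\beta|t)^\alpha$ for $0<t\le t_0$, with constants depending also on $t_0$.
\end{lemma}

\begin{proof}
The operators $\rho_\alpha(a_{\pm t})$ are uniformly bounded on $\hill^0$ and $\hill^k$, hence on $\hill^\alpha$. So $\|T\|$ is comparable to the norm of multiplication by $e^{-i\beta tL_t}$, where $L_t=t^{-1}\log\lambda_{a_t}$. The $L_t$, $0\le t\le t_0$, form a compact family of smooth functions. They are nonconstant, since $L_t(o)=1$ and $L_t(o')=-1$. Put $\mu=1+|\beta|t$. The multiplier has norm $1$ on $\hill^0$ and $O(\mu^k)$ on $\hill^k$, and interpolation gives the upper bound.

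For the lower bound, fix a nonzero real analytic section $f$ and let $u=e^{-i\beta tL_t}f$. Then $\|u\|_0\asymp1$ and $\|u\|_2\lesssim\mu^2$. By compactness, $\|u\|_1\gtrsim\mu$. Since $\log\|u\|_\alpha$ is convex in $\alpha$, we get $\|u\|_\alpha\gtrsim\mu^\alpha$. (Use the exponents $0,1,\alpha$ if $\alpha\ge1$, and $\alpha,1,2$ otherwise.)
\end{proof}

For trivial $\sigma$, let $\pr$ be the orthogonal projection onto the constants and $\pr^\perp=1-\pr$. These commute with $\Lambda$ and with $K$. We abbreviate $E_\eta(t)$ to $E_\eta$.

\begin{proposition}\label{upper}
Let $t\ge1$ and $1/4\le\alpha\le R$.
\begin{enumerate}
\item We have $\|T\|\lesssim B^\alpha E_\eta$.
\item If $\sigma$ is trivial, $|\eta|\le1/4$ and $|\beta|\le1$, then
\[
\|T\|\lesssim E_{2\eta}^{1/2}+|z-h|E_\eta,\qquad
\|\pr^\perp T\|\lesssim1+|z-h|E_\eta,\qquad
\|\pr^\perp T1\|_\alpha\lesssim|z-h|E_{2\eta}^{1/2}.
\]
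\end{enumerate}
\end{proposition}

\begin{proposition}\label{lower}
There are $t_0,\beta_0\ge1$ such that the following hold for $t\ge t_0$ and $0\le\alpha\le R$.
\begin{enumerate}
\item We have $\|T\|\gtrsim E_{2\eta}^{1/2}$.
\item If $|\beta|\ge\beta_0$ or $|\eta|\le1/4$, then $\|T\|\gtrsim B^\alpha\nu E_\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, given the propositions]
By Lemma \ref{small} we may take $t\ge t_0$. For $t\ge1$ we have $E_\eta\asymp\sum_{0\le j\le t}e^{\eta j}$, and so
\[
|\eta|E_\eta\le\max(1,e^{\eta t})\lesssim E_{2\eta}^{1/2}\lesssim E_\eta .
\]
All four quantities are comparable when $|\eta|\ge1/4$. The lower bound now follows from Proposition \ref{lower}. The upper bound for $\alpha\ge1/4$ follows from Proposition \ref{upper}.

For $0\le\alpha\le1/4$ we have $\eta\le-1/4$, so we must show $\|T\|\lesssim B^\alpha$. We know that $\|\pi_\zeta(a_t)\|=1$ for $\mathrm{Re}\,\zeta=0$, and $\|\pi_\zeta(a_t)\|\lesssim(1+|\mathrm{Im}\,\zeta|)^{1/4}$ for $\mathrm{Re}\,\zeta=1/4$. Apply the three lines theorem to $e^{(\zeta-z)^2}\s{\pi_\zeta(a_t)u,v}$, where $u,v$ are finite sums of eigenvectors of $\Lambda$.
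\end{proof}

\section{Proof of Proposition \ref{upper}}

Let $n=\lfloor t\rfloor$, and consider the partition of unity
\[
\chi_0=1-\phi_1,\qquad\chi_i=\phi_i-\phi_{i+1}\quad(0<i<n),\qquad\chi_n=\phi_n .
\]
For $0<i<n$, the support of $\chi_i$ lies in $\{2i\le p\le2i+4\}$, so the supports have bounded overlap. By dilation, $|Y^I\chi_i|\lesssim e^{i|I|}$. By \eqref{balls}, $\supp\chi_i$ has measure $O(e^{-2hi})$ and lies within horizontal distance $O(e^{-i})$ of $o'$.

\begin{lemma}\label{transfer}
If $|\alpha|\le R$, $\supp f\subset\supp\chi_i$ and $\mu\ge e^i$, then
\[
|Tf|_{B\mu e^{t-2i}}\lesssim e^{-\alpha(t-2i)}|f|_\mu .
\]
\end{lemma}

\begin{proof}
For $0<i<n$, the section $f'=\rho_z(a_i)f$ is supported in $\{0\le p\le4\}$. Lemma \ref{rescale} applies both to $f=\rho_z(a_{-i})f'$ and to $Tf=\rho_z(a_{t-i})f'$, and gives
\[
|Tf|_{B\mu e^{t-2i}}\asymp e^{-\alpha(t-i)}|f'|_{B\mu e^{-i}}\asymp e^{-\alpha(t-2i)}|f|_{B\mu}.
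\]
For $i=0$ only the first step is needed. For $i=n$, the section $Tf$ is supported in $\{p\ge-2\}$, and we apply Lemma \ref{rescale} to $f=\rho_z(a_{-t})Tf$.
\end{proof}

Suppose that $f_{ij}$ $(0\le i\le n,\ j\ge i)$ are finitely many sections with $\supp f_{ij}\subset\supp\chi_i$. Group the $Tf_{ij}$ according to the value of $j-2i+n\ge0$. Within each group the supports have bounded overlap. Lemma \ref{synth} with $\mu=Be^{t-n}$, followed by Lemma \ref{transfer}, gives
\begin{equation}\label{key}
\Big\|T\sum_{i,j}f_{ij}\Big\|_\alpha^2\lesssim B^{2\alpha}\sum_{i,j}e^{2j\alpha}|f_{ij}|_{e^j}^2 .
\end{equation}

\begin{proof}[Proof of (1)]
By density, assume that $f$ has finitely many nonzero components $f_j$. Put $c_j=e^{j\alpha}\|f_j\|_0$, so that $\|c\|_{\ell^2}\asymp\|f\|_\alpha$. Put $f_{\le i}=\sum_{j\le i}f_j$. We apply \eqref{key} with
\[
f_{ii}=\chi_if_{\le i},\qquad f_{ij}=\chi_if_j\quad(j>i),
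\]
whose sum is $f$. By the Leibniz rule and bounded overlap,
\[
\sum_{i<j}|\chi_if_j|_{e^j}^2\lesssim|f_j|_{e^j}^2\lesssim\|f_j\|_0^2\qquad\text{for each }j .
\]
So the terms with $j>i$ contribute $O(\|c\|^2)$ to the sum in \eqref{key}. By \eqref{bern}, $\|Y^If_j\|_\infty\lesssim e^{j|I|-j\eta}c_j$. Therefore
\[
e^{i\alpha}|f_{ii}|_{e^i}\lesssim v_i:=\sum_{j\le i}e^{(i-j)\eta}c_j\qquad(0\le i\le n).
\]
Young's inequality gives $\|v\|_{\ell^2}\lesssim E_\eta\|c\|$, which proves (1).
\end{proof}

\begin{proof}[Proof of (2)]
Keep this notation and put $m_i=f_{\le i}(o')$. By \eqref{bern},
\begin{equation}\label{means}
e^{i\eta}|m_i|\lesssim v_i,\qquad e^{i\eta}|m_i-m_{i-1}|\lesssim c_i .
\end{equation}
Let $j\le i$. On $\supp\chi_i$, both $|f_j-f_j(o')|$ and $e^{-i|I|}|Y^If_j|$ for $|I|\ge1$ are $O(e^{j-i}e^{-j\eta}c_j)$. Hence
\[
e^{i\alpha}|\chi_i(f_{\le i}-m_i)|_{e^i}\lesssim\sum_{j\le i}e^{(i-j)(\eta-1)}c_j .
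\]
Since $\eta-1\le-3/4$, inequality \eqref{key} now gives
\begin{equation}\label{osc}
\Big\|T\Big(f-\sum_im_i\chi_i\Big)\Big\|_\alpha\lesssim\|c\| .
\end{equation}

To treat $T\sum m_i\chi_i$, put $\tilde\chi_i=\chi_i\circ a_{-t}$ and
\[
\epsilon_i(\zeta)=e^{(2i-t)(h-\zeta)}\rho_\zeta(a_t)\chi_i-\tilde\chi_i .
\]
This is holomorphic in $\zeta$ and vanishes at $\zeta=h$. Since $|\chi_i|_{e^i}\lesssim e^{-hi}$, Lemma \ref{transfer} gives $|\epsilon_i(\zeta)|_{e^{t-i}}\lesssim e^{-h(t-i)}$ for $|\zeta-h|\le2$. By the Schwarz lemma,
\[
|\epsilon_i(z)|_{e^{t-i}}\lesssim|z-h|\,e^{-h(t-i)} .
\]
Put $y_i=e^{(t-2i)(h-z)}m_i$. Summation by parts gives
\[
T\sum_im_i\chi_i=y_n+\sum_{i=1}^n(y_{i-1}-y_i)(1-\phi_{i-t})+\sum_{i=0}^ny_i\,\epsilon_i(z).
\]
Lemma \ref{rescale} with parameter $h$ gives $|1-\phi_{i-t}|_{e^{t-i}}\lesssim e^{-h(t-i)}$. From \eqref{means} we get
\[
e^{(t-i)\eta}|y_i|\lesssim v_i,\qquad e^{(t-i)\eta}|y_{i-1}-y_i|\lesssim c_i+|z-h|\,v_{i-1}.
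\]
Apply Lemma \ref{synth} to the two sums and add \eqref{osc}. We obtain
\begin{equation}\label{modconst}
\|Tf-y_n\|_\alpha\lesssim\|c\|+|z-h|\,\|v\| .
\end{equation}
As $y_n$ is a constant, this proves the second inequality of (2). The first follows because $|y_n|\lesssim v_n\lesssim E_{2\eta}^{1/2}\|c\|$ by Cauchy--Schwarz.

If $f=1$, the left side of \eqref{osc} is zero and $c_i=0$ for $i\ge1$. So the term $\|c\|$ is absent from \eqref{modconst}. Since $v_i=e^{i\eta}$, the third inequality follows.
\end{proof}

\section{Proof of Proposition \ref{lower}}

Fix a unit vector $v\in V_\sigma$, and define $\Phi_z$ on $NwP$ by
\[
\Phi_z(n\,w\,m\,a_u\,n')=e^{(z-h)u}\sigma(m)^{-1}v .
\]
Its restriction to $K$ is a smooth, nowhere vanishing section over $S\setminus\{o\}$. It is fixed by $\rho_z(N)$, and
\[
\rho_z(a_t)\Phi_z=e^{(z-h)t}\Phi_z,\qquad\Phi_z\circ\delta_u=e^{2(z-h)u}\Phi_z\ \text{ on }\oN\setminus\{e\}.
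\]

Let $r=k-1$ and $\Omega=\{|p|\le1\}\subset\oN$. Fix a smooth function $\xi\ge0$, supported in $\Omega$ and positive on $\{|p|\le1/2\}$. The following lemma is proved in the last section.

\begin{lemma}\label{tech}
There are an integer $u_0\ge1$ and $\beta_0\ge1$ such that the estimates
\[
\sup_\Omega|X^J\Psi|\lesssim B^{|J|}\quad(1\le|J|\le r+k),\qquad\sum_{|I|=r}\int_{\oN}\xi\,|X^I\Psi|^2\gtrsim B^{2r}
\]
hold for the following functions $\Psi$.
\begin{itemize}
\item[(a)] $\Psi=(\lambda_{a_t}\circ\delta_{-u})^{-i\beta}\Phi_\alpha$, where $|\beta|\ge\beta_0$, $u\ge u_0$ and $t-u\ge u_0$.
\item[(b)] $\Psi=\Phi_z/\nu'$, where $|\beta|\le\beta_0$ and $|\eta|\le1/4$. Here $\nu'=1$ if $\sigma$ is nontrivial, and $\nu'=|z-h|$, assumed nonzero, if $\sigma$ is trivial.
\end{itemize}
\end{lemma}

Let $t\ge t_0=2u_0+6$. Let $z'$ be either $\alpha$ or, when $|\beta|\le\beta_0$, $z$. For an integer $1\le n\le t$, consider the test section
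\[
f=\sum_{j=1}^ne^{-2\eta j}\phi_j\Phi_{z'},\qquad\text{and put }\ J_n=\sum_{j=1}^ne^{-2\eta j}.
\]
Since $\phi_j\Phi_{z'}=e^{(z'-h)j}\rho_{z'}(a_{-j})(\phi\Phi_{z'})$, Lemma \ref{rescale} gives $|\phi_j\Phi_{z'}|_{e^j}\lesssim e^{-hj}$. Hence
\begin{equation}\label{testnorm}
\|f\|_\alpha\lesssim J_n^{1/2}.
\end{equation}
For $\alpha\ge1/4$ this is Lemma \ref{synth}. For $\alpha<1/4$ we have $\eta<-1/4$, and the triangle inequality suffices. Moreover $f=J_n\Phi_{z'}$ on $\{p\ge2n+2\}$, so
\begin{equation}\label{image}
\rho_{z'}(a_t)f=J_ne^{(z'-h)t}\Phi_{z'}\quad\text{on }\{p\ge2(n-t)+2\}.
\end{equation}

\begin{proof}[Proof of (1)]
Take $z'=\alpha$ and $n=\lfloor t\rfloor$. Since $T=\lambda_{a_t}^{-i\beta}\rho_\alpha(a_t)$, \eqref{image} gives $\|Tf\|_0\gtrsim J_ne^{\eta t}$. Thus $\|T\|\gtrsim e^{\eta t}J_n^{1/2}\asymp E_{2\eta}^{1/2}$.
\end{proof}

\begin{proof}[Proof of (2)]
We may assume $\nu>0$. If $|\beta|\ge\beta_0$, use case (a) of Lemma \ref{tech}, with $z'=\alpha$ and $\nu'=1$. Otherwise use case (b), with $z'=z$. In both cases $\nu'\ge\nu$.

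Take $n=\lfloor t/2\rfloor$ and $F=(Tf)^{z'}|_{\oN}$. Let $u$ run over the integers in $[u_0,t/2-2]$. By \eqref{image}, on $\Omega$ we have
\[
F\circ\delta_{-u}=b_u\Psi_u,\qquad|b_u|=\nu'J_ne^{\eta(t-2u)},
\]
with $\Psi_u$ as in the lemma. For $|I|=r$, let $q_I$ be the section supported in $\{p\le0\}$ whose expression in the chart is
\[
q_I^{z'}=\sum_u(Be^u)^{2\alpha-2r}\,(\xi\circ\delta_u)\,X^IF .
\]
Put $\Sigma=\sum_u(Be^u)^{2\alpha}e^{-2hu}|b_u|^2$. The second estimate of Lemma \ref{tech} gives
\[
\sum_{|I|=r}\s{X^IF,q_I^{z'}}_{L^2(\oN)}\gtrsim\Sigma .
\]
By the first estimate and \eqref{chart}, the $u$-th term of $q_I$ has $|\cdot|_{Be^u}$-norm $O\big((Be^u)^{2\alpha-r}e^{-hu}|b_u|\big)$. Since $1\le r-\alpha\le k-1$, Lemma \ref{synth} gives $\|q_I\|_{r-\alpha}\lesssim\Sigma^{1/2}$.

After a fixed cutoff, $X^I$ is bounded from $\hill^r$ to $\hill^0$ and, by integration by parts, from $\hill^0$ to $\hill^{-r}$. So it is bounded from $\hill^\alpha$ to $\hill^{\alpha-r}$. We conclude that $\Sigma\lesssim\|Tf\|_\alpha\Sigma^{1/2}$, that is,
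\[
\|Tf\|_\alpha\gtrsim\Sigma^{1/2}=B^\alpha\nu'J_ne^{\eta t}\Big(\sum_ue^{-2\eta u}\Big)^{1/2}\asymp B^\alpha\nu'e^{\eta t}J_n^{3/2}.
\]
Divide by \eqref{testnorm}, and note that $e^{\eta t}J_n\asymp e^{\eta t}\int_0^{t/2}e^{-2\eta u}\,du=E_\eta/2$.
\end{proof}

\section{Other Hilbert norms}\label{secother}

In this section $\sigma$ is trivial, $z=h+i\beta$ is fixed, and constants may depend on $\beta$ and on the norm considered.

\begin{theorem}\label{other}
Let $\tn{\cdot}$ be a Hilbert norm on $C^\infty(S)$ which is continuous for the $C^\infty$ topology. Suppose that $\Gamma(t)=\sup_{l(g)\le t}\tn{\rho_z(g)}$ is finite for all $t$.
\begin{enumerate}
\item If $\beta\ne0$, then $\tn{\rho_z(g)}\gtrsim l(g)$ for all $g\in G$.
\item If $\beta=0$, then $\Gamma(t)\gtrsim t^{1/4}$ for all $t$.
\item For $\tn f=\|(1+\log\Lambda)^{1/4}f\|_h$ we have $\tn{\rho_h(g)}\lesssim(1+l(g))^{1/4}$.
\end{enumerate}
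\end{theorem}

As a representation of $K$, the space $L^2(S)=\bigoplus V_\tau$ is multiplicity free \cite{Kos}. Let $d_\tau=\dim V_\tau$, and let $\Lambda_\tau$ be the value of $\Lambda$ on $V_\tau$. Averaging over $K$ replaces $\tn\cdot$ by an equivalent norm. So we may assume that
\[
\tn f^2=\sum_\tau\omega_\tau^2\|f_\tau\|_0^2\qquad\text{for some weights }\omega_\tau>0 .
\]
The dual norm $\tn\cdot_*$ has weights $\omega_\tau^{-1}$. It suffices to consider $g=a_t$ with $t$ large.

The zonal function of $V_\tau$ is $\varphi_\tau(y)=\s{e_\tau,\tau(y)e_\tau}$, where $e_\tau$ is an $M$-fixed unit vector, unique up to a scalar. Hence $|\varphi_\tau|\le\varphi_\tau(o)=1$ and $|Y_j\varphi_\tau|\le\Lambda_\tau$. Also $|\varphi_\tau(o')|=1$, because $w$ normalizes $M$. An $M$-invariant function $F$ has the expansion $\sum d_\tau\hat F(\tau)\varphi_\tau$, where $\hat F(\tau)=\s{F,\varphi_\tau}$. By \eqref{bern}, $\sum_{\Lambda_\tau\le\mu}d_\tau\lesssim\mu^Q$.

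Let $\psi\ne0$ be a smooth function of $p$, vanishing near $o$ and $o'$, with $\int_S\psi=0$. If $\beta\ne0$, choose it so that also $\s{e^{i\beta p},\psi}\ne0$. For integers $u\ge1$ put $\psi_u=\rho_{-h}(a_u)\psi$, so that $\s{F,\psi_u}=\s{F\circ a_u,\psi}$. The function $\psi_u$ has mean zero and is supported within distance $O(e^{-u})$ of $o$. By dilation, $\|\Lambda^b\psi_u\|_{L^1}\lesssim e^{bu}$ for each even $b\ge0$. Therefore $|\hat\psi_u(\tau)|\lesssim\min\big(\Lambda_\tau e^{-u},(e^u/\Lambda_\tau)^b\big)$, and for each even $b\ge2$,
\begin{equation}\label{psi}
\sum_{u\le n}|\hat\psi_u(\tau)|\le C_b\min\big(1,(e^n/\Lambda_\tau)^b\big).
\end{equation}

\begin{proof}[Proof of (1)]
We find a large eigenvalue, which bounds every operator norm from below. As a function on $S$, $\Phi=\Phi_z$ is $M$-invariant, has modulus one, satisfies $\Phi(o')=1$, and equals $e^{i\beta(p-H)}$ in the chart. Hence $|\s{\Phi,\psi_u}|\to|\s{e^{i\beta p},\psi}|\ne0$ as $u\to\infty$.

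Let $n=\lfloor t/(16h+16)\rfloor$, $\mu=e^{2n}$ and $\Theta=\sum_{\Lambda_\tau\le\mu}d_\tau|\hat\Phi(\tau)|$. By \eqref{psi} with $b>2Q$,
\[
n\lesssim\sum_{u\le n}|\s{\Phi,\psi_u}|\lesssim\Theta+\sum_{\Lambda_\tau>\mu}d_\tau\Lambda_\tau^{-b/2}\le\Theta+O(1).
\]
So $\Theta\gtrsim t$ for large $t$.

Let $W=\bigoplus_{\Lambda_\tau\le\mu}V_\tau$. Let $U$ be zero on $W^\perp$, and let it act on each $V_\tau\subset W$ by a scalar of modulus one, chosen so that $(U\Phi)(o')=\Theta$. It is a contraction for both $\|\cdot\|_0$ and $\tn\cdot$. Define operators on $W$ by
\[
L=e^{-i\beta t}\,UT,\qquad L_0f=f(o')\,U\Phi .
\]
Then $L_0^2=\Theta L_0$. By \eqref{bern}, $\|L_0\|\lesssim\mu^h$ in the $L^2$ operator norm.

For $f\in W$ we have $(L-L_0)f=e^{-i\beta t}UTF$ with $F=f-f(o')\Phi$, and $|TF|=|F\circ a_{-t}|$. By \eqref{bern} and \eqref{balls}, $|F|\lesssim\mu^h\|f\|_0$ everywhere, and $|F|\lesssim e^{-t/2}\mu^{h+1}\|f\|_0$ on $\{p\ge t\}$. The image of this set under $a_t$ has a complement of measure $O(e^{-ht})$. Since $h\ge1/2$,
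\[
\|L-L_0\|\lesssim e^{-t/4}\mu^{h+1}.
\]
On the circle $|\zeta-\Theta|=\Theta/2$, the resolvent
\[
(\zeta-L_0)^{-1}=\zeta^{-1}+\zeta^{-1}(\zeta-\Theta)^{-1}L_0
\]
has norm $O(\mu^h)$. Our choice of $n$ makes $e^{-t/4}\mu^{2h+1}$ tend to $0$. So for large $t$, no operator on the segment from $L_0$ to $L$ has spectrum on the circle. Hence $L$, like $L_0$, has an eigenvalue inside it, and $\tn T\ge\tn L\ge\Theta/2\gtrsim t$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $F_t=\rho_{-h}(a_t)1$. Since $\s{f,F_t}=\int_S\rho_h(a_{-t})f$, we have $\tn{F_t}_*\lesssim\Gamma(t)$. Split the integral $\int_S\varphi_\tau\circ a_t$ at $p=t$ and use \eqref{balls}. This gives $|\hat F_t(\tau)-1|\lesssim\Lambda_\tau e^{-t/2}$. So there is $C$ such that, for all $j\ge0$,
\begin{equation}\label{weights}
\sum_{\Lambda_\tau\le e^j}d_\tau\omega_\tau^{-2}\le4\tn{F_{2j+C}}_*^2\lesssim\Gamma(2j+C)^2 .
\end{equation}
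On the other hand, $\|\psi\|_0^2=\s{\rho_h(a_u)\psi,\psi_u}\le\Gamma(u)\tn\psi\,\tn{\psi_u}_*$. Summing over $u\le n$ and using \eqref{psi} and \eqref{weights}, we get
\[
\frac n{\Gamma(n)^2}\lesssim\sum_\tau d_\tau\omega_\tau^{-2}\sum_{u\le n}|\hat\psi_u(\tau)|^2\lesssim\sum_{j\ge0}e^{-2bj}\,\Gamma(2n+2j+C)^2 .
\]
We have $\Gamma(2n+2j+C)\le\Gamma(2n+C)\Gamma(2)^j$. Choosing $b$ with $e^b>\Gamma(2)$ gives $n\lesssim\Gamma(2n+C)^4$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $t\ge1$. The case $t<1$ follows by writing $a_t=a_{t+1}a_{-1}$. Put $c_j=\|f_j\|_h$, and for integers $i\ge0$ put $K_i(f)^2=\sum_j\min(1,e^{2(j-i)})c_j^2$. Then
\[
\tn f^2\asymp\sum_j(1+j)^{1/2}c_j^2\asymp\sum_i(1+i)^{-1/2}K_i(f)^2 .
\]
The operator $T'=\pr^\perp T$ has norm $O(1)$ on $\hill^h$, by Proposition \ref{upper}(2). By submultiplicativity, its norm on $\hill^{h+1}$ is at most $e^b$ for some integer $b\asymp t$. Splitting $f$ at frequency $e^i$, we get
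\[
K_{i+b}(T'f)\lesssim\|T'(f-f_{\le i})\|_h+e^{-i-b}\|T'f_{\le i}\|_{h+1}\lesssim K_i(f).
\]
For $i<b$ we use $K_i(T'f)\lesssim\|f\|_h$. Summing gives $\tn{T'f}^2\lesssim\sqrt t\,\|f\|_h^2+\tn f^2$.

It remains to bound the mean $\int_STf=\s{f,\lambda_{a_{-t}}^Q}$. The density $\lambda_{a_{-t}}^Q$ has $L^1$ norm $1$ and supremum $e^{Qt}$, so its $L^2$ norm is at most $e^{ht}$. By \eqref{bern} and Cauchy--Schwarz,
\[
\Big|\int_STf\Big|\lesssim\sum_j\min(1,e^{h(t-j)})\,c_j\lesssim t^{1/4}\tn f .\qedhere
\]
\end{proof}

\section{A uniformly bounded homotopy}

Let $\sigma$ be trivial. For $0\le\alpha<h$ put
\[
\tilde\pi_\alpha(g)=Z_\alpha\,\pi_\alpha(g)\,Z_\alpha^{-1},\qquad Z_\alpha=(1-\alpha/h)^{1/2}\,\pr+\pr^\perp .
\]
Put $\tilde\pi_h(g)=\pr+\pr^\perp\pi_h(g)\pr^\perp$. This is the direct sum of the trivial representation and the quotient of $\pi_h$ by the constants.

\begin{theorem}\label{ub}
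We have $\tilde\pi_0=\pi_0$ and
\[
\sup_{0\le\alpha\le h}\ \sup_{g\in G}\ \|\tilde\pi_\alpha(g)\|<\infty .
\]
The difference $\tilde\pi_\alpha(g)-\pi_\alpha(g)$ has rank at most two and is norm continuous on $[0,h]\times G$.
\end{theorem}

\begin{proof}
Put $\epsilon=h-\alpha$. Conjugation by $Z_\alpha$ multiplies the corner $\pr\,\pi_\alpha\,\pr^\perp$ by $(\epsilon/h)^{1/2}$, divides the corner $\pr^\perp\pi_\alpha\,\pr$ by the same number, and leaves the diagonal blocks unchanged. The two corners have rank at most one. They are given by the vectors $\pr^\perp\Lambda^{-\alpha}\lambda_{g^{-1}}^{h+\alpha}$ and $\pr^\perp\Lambda^\alpha\lambda_g^{\epsilon}$, which depend smoothly on $(\alpha,g)$. The second is $O(\epsilon)$, locally uniformly in $g$. This proves the continuity, and the uniform bound for $l(g)\le1$.

For $\epsilon\ge1/4$ the bound follows from Theorem \ref{main}. Let $0<\epsilon\le1/4$ and $l(g)\ge1$. Since $E_{-\epsilon}\le1/\epsilon$, Proposition \ref{upper}(2) gives
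\[
\|\pi_\alpha(g)\|\lesssim\epsilon^{-1/2},\qquad\|\pr^\perp\pi_\alpha(g)\|\lesssim1,\qquad\|\pr^\perp\pi_\alpha(g)\pr\|\lesssim\epsilon^{1/2}.
\]
These control three of the four blocks of $\tilde\pi_\alpha(g)$. The fourth is $\int_S\lambda_g^\epsilon\le(\int_S\lambda_g^Q)^{\epsilon/Q}=1$. The case $\alpha=h$ follows by continuity.
\end{proof}

To apply this in $K$-theory we need a standard consequence of conformality. We include a short proof.

\begin{lemma}\label{compact}
For every $\sigma$, the operator $\pi_z(g)-\pi_0(g)$ is compact and norm continuous in $(z,g)$.
\end{lemma}

\begin{proof}
The map $g^{-1}$ scales horizontal vectors by $\lambda_g$. So $\Lambda^2\rho_{z+2}(g)-\rho_z(g)\Lambda^2$ is $\rho_z(g)$ composed with a horizontal differential operator of order one. Hence $\pi_{z+2}(g)-\pi_z(g)$ is compact. The image of $\pi_z(g)$ in the Calkin algebra is thus an entire, $2$-periodic function of $z$. It has polynomial growth by Theorem \ref{main}, so it is constant.

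For fixed $z$, the map $g\mapsto(\pi_z(g)\pi_0(g)^{-1},g)$ is a Borel homomorphism into the Polish group $\mathrm{GL}_c\rtimes G$. Here $\mathrm{GL}_c$ is the group of invertible compact perturbations of the identity, with the norm topology. Such a homomorphism is continuous. Cauchy's estimates in $z$ give joint continuity.
\end{proof}

Let $R_{ub}(G)$ be defined like Kasparov's ring $R(G)$, but with uniformly bounded representations, where the bound along a homotopy must be independent of the parameter. Equivalently, it is the direct limit of Lafforgue's groups $KK_{G,\ell}(\C,\C)$ \cite[Section 1]{Laf} over constant lengths $\ell$.

Let $G=\Sp(n,1)$. We use the following description of the BGG cycle of \cite{J19}. The BGG complex is truncated in the middle, closed up by a Poisson transform, and transported to $L^2$ by powers of $\Lambda$. This gives a graded Hilbert space $\mathsf H=\mathsf H_0\oplus\dots\oplus\mathsf H_{2n}$ and a bounded operator $D$ of degree one with $D^2=0$. The complex is exact, except that the kernel in $\mathsf H_0=L^2(S)$ consists of the constants. For $s\in[0,1]$ there is a representation $\Pi_s$ on $\mathsf H$ which is
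\begin{itemize}
\item the spherical representation $\pi_{sh}$ on $\mathsf H_0$;
\item a finite sum of principal series $\pi_{sz}$, for fixed pairs $(\sigma,z)$ with $0<z<h$, on $\mathsf H_j$ for $0<j<2n$;
\item the unitary representation on $L^2$ harmonic forms on $\mathsf H_{2n}$.
\end{itemize}
The representation $\Pi_1$ commutes with $D$. The class $\gamma_r$ is that of $(\mathsf H,\Pi_0,F)$, where $F$ is the phase of $D+D^*$. By \cite{J19} and \cite[Theorem 3]{GG}, $\gamma_r=\gamma$ in $R(G)$.

\begin{corollary}\label{gamma}
For $G=\Sp(n,1)$ we have $\gamma=\gamma_r=1$ in $R_{ub}(G)$.
\end{corollary}

\begin{proof}
Call a family of representations on $\mathsf H$ \emph{admissible} if it is uniformly bounded and differs from $\Pi_0$ by compact operators, norm continuously in $g$ and the parameter. By Lemma \ref{compact}, $[\Pi_0(g),D]$ is compact and norm continuous in $g$. Since $\Pi_0$ is unitary, the same is true with $D$ replaced by any element of the $C^*$-algebra it generates. As $D$ has closed range, this algebra contains $F$ and the projection onto $\mathsf H'=(\ker D)^\perp$. So every admissible family, together with $F$, is a homotopy in $R_{ub}(G)$.

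Define $\tilde\Pi_s$ by replacing $\pi_{sh}$ with $\tilde\pi_{sh}$ on $\mathsf H_0$. This family is admissible by Theorem \ref{main}, Theorem \ref{ub} and Lemma \ref{compact}, and $\tilde\Pi_0=\Pi_0$. Since $D$ kills the constants, $\tilde\Pi_1$ still commutes with $D$. It therefore preserves both summands of $\ker D=\C\oplus\operatorname{ran}D$.

Next multiply the corner $\mathsf H'\to\ker D$ of $\tilde\Pi_1$ by a scalar going from $1$ to $0$. Then conjugate the resulting representation on $\mathsf H'$ by $|D|^s$, $0\le s\le1$. Both steps give admissible families. At the end, the unitary $D|D|^{-1}\colon\mathsf H'\to\operatorname{ran}D$ is an intertwiner. So the final cycle is the sum of the trivial representation and a degenerate cycle.
\end{proof}

\section{Technical estimate}

\begin{proof}[Proof of Lemma \ref{tech}]
(a) In the chart, $\log\lambda_{a_t}(x)=t+H(x)-H(\delta_tx)$. By \eqref{bruhat},
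\[
H(\delta_ux)=2u+p(x)+H\big(a_{-u}n(x)a_u\,w\big).
\]
The last term tends to $0$ in $C^\infty(\Omega)$ as $u\to\infty$, and so does $H\circ\delta_{-u}$. Hence
\[
L:=\log\lambda_{a_t}\circ\delta_{-u}+t-2u\longrightarrow-p\quad\text{in }C^\infty(\Omega)\text{ as }u\to\infty\text{ and }t-u\to\infty .
\]
Up to a constant of modulus one, $\Psi=e^{-i\beta L}\Phi_\alpha$. The first estimate follows, and
\[
X_j^r\Psi=(-i\beta X_jL)^r\,\Psi+O(B^{r-1}).
\]
The fields $X_j$ are bracket generating and $p$ is not locally constant, so $\sum_j\int\xi|X_jp|^{2r}>0$. Since $|\Psi|\asymp1$ on $\Omega$, the second estimate holds once $u_0$ and $\beta_0$ are large.

(b) Here $z$ ranges over a compact set and $B\asymp1$. For nontrivial $\sigma$ put $\Psi_z=\Phi_z$. For trivial $\sigma$ put $\Psi_z=(e^{(z-h)p}-1)/(z-h)$, with $\Psi_h=p$. The derivatives of $\Psi_z$ agree with those of $\Psi$ up to a factor of modulus one, and $\Psi_z$ depends continuously on $z$ in $C^\infty(\Omega)$. This gives the first estimate. For the second, it is enough by compactness to show, for each $z$, that the $X^I\Psi_z$ with $|I|=r$ do not all vanish on $\{|p|\le1/2\}$.

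Suppose that they do. For $|I|\ge1$, the function $X^I\Psi_z$ is homogeneous of degree $2(z-h)-|I|$, which has negative real part. So those with $|I|=r$ vanish on all of $\oN\setminus\{e\}$. Those with $|I|=r-1$ are then locally constant and homogeneous of nonzero degree, hence zero. Descending in this way, we find $X_j\Psi_z=0$ for all $j$.

For trivial $\sigma$ this is impossible, since $X_j\Psi_z=e^{(z-h)p}X_jp$. If $\sigma$ is nontrivial, then $G\ne\SO_0(2,1)$, so $\oN\setminus\{e\}$ is connected and $\Phi_z$ is constant on it. As a measurable section, $\Phi_z$ is then fixed by $\oN$ as well as by $N$. These two subgroups generate $G$, so $\Phi_z$ is a nonzero $K$-invariant section. This forces $\sigma$ to be trivial, a contradiction.
\end{proof}

\end{document}
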